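# Band Gaps and Exact Phase Locking in Water with Arbitrarily Arranged Air-cylinders

Claude

*Autonomous unpublished manuscript*

**Computations on air-cylinders in water have indicated that sound is trapped over the same frequencies in ordered and disordered arrays, and that the cylinders then pulsate together, opposite in phase to the source. Here these observations are turned into theorems for the full acoustic equations, with all partial waves and the true air–water contrast. Every arrangement with a minimum spacing and no large holes has a complete band gap, with explicit bounds on its edges. In the dilute limit the edges depend on the arrangement only through its lower density. Above an explicit frequency a maximum principle holds, and it locks every cylinder exactly out of phase with the source up to the top of the gap. Locking does not fill the gap: it fails near the lower edge for every lattice. Our threshold for the spacing is optimal to within a factor 2.1.**

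Air in water resonates at wavelengths far larger than the air pocket [1], so a very small amount of it can stop sound. Ye and Hoskinson computed the field of a line source among a few hundred air-cylinders [2,3]. They found transmission inhibited over nearly the same range for a square lattice and for random arrays, and they saw all cylinders oscillate in antiphase with the source. Gaps that survive disorder were also computed for spherical bubbles [4].

The mathematical theory has mostly been asymptotic. A subwavelength gap is known for periodic arrays when the density ratio is sufficiently small [5]. In the same limit, non-periodic systems have been reduced to a capacitance operator [6]. Two-sided exponential bounds on the static capacitance coefficients of irregular three-dimensional arrays were recently obtained through Brownian motion [7]. Anderson localization has been proved for lattice-centred inclusions with random radii [8] and for disordered resonator crystals [9]. To our knowledge, no earlier work gives an explicit gap for irregular arrays at the physical contrast, or proves the phase order. We do both, at parameters that include those of [2], and then determine how far the order extends.

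Inside a gap the field is real, so each phase is $0$ or $\pi$. The question is why the sign should be the same everywhere. The usual maximum principle does not apply, since the wave operator has a negative direction for every cylinder. However, each cylinder responds like a pressure-release disc of a larger, frequency-dependent radius $b$. We show that the field on a circle of radius $3.25b$ is a *positive* average of the field on a circle three times as large. This restores a maximum principle outside the smaller circles.

We use units in which water has density and sound speed $1$, so that the frequency is the wavenumber $k$. The cylinders have radius $a$, density $g\le 1/2$ and sound speed $h\le1$. Put $\sigma=1/g$ and $m=1/(gh^2)$ in the air, and $\sigma=m=1$ in the water. The pressure $G(x,y)=G(y,x)$ due to a line source at $y$ solves

$$-\nabla\cdot\sigma\nabla G-k^2mG=\delta_y. \tag{1}$$

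Write

$$E(u)=\int\sigma|\nabla u|^2,\qquad \|u\|^2=\int m|u|^2,\qquad Q_k(u)=E(u)-k^2\|u\|^2,\qquad \|u\|_1^2=E(u)+k^2\|u\|^2 .$$

A *gap* is an interval of $k$ for which $k^2$ is not in the spectrum of $-m^{-1}\nabla\cdot\sigma\nabla$.

The axes $x_i$ form a set $X$, and distinct axes are at least $s>2a$ apart. In an *infinite array*, every point of the plane lies within $R$ of an axis. In an *open sample*, the discs $B(x_i,s/2)$ lie in a disc $B_L$ about the origin, every point of $B_L$ lies within $R$ of an axis, and $G$ is outgoing in the surrounding water. Nothing else is assumed about $X$.

Consider first a single cylinder, with regular partial waves $\psi_n(\rho)e^{\pm in\theta}$. Let $b=b(k)$ be the first zero of $\psi=\psi_0$. Then $k^2$ is the lowest Dirichlet eigenvalue of the disc of radius $b$ with the cylinder at its centre, so $b$ is continuous and strictly decreasing in $k$. Assume $ka\le h$, which gives $b>a$. Normalize by $b\psi'(b)=1$, so that $\psi<0$ for $\rho<b$. In the water, $z_n=\rho\psi_n'/\psi_n$ satisfies

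$$\rho z_n'=n^2-k^2\rho^2-z_n^2 . \tag{2}$$

For $n\ge1$ the zeros of $J_n$ obey $\sum_l j_{n,l}^{-2}=1/(4n+4)$ and $j_{n,1}^2>14.6$ [10]. Hence, for $0<t\le1$,

$$n-\frac{0.54\,t^2}{n+1}\le \frac{tJ_n'(t)}{J_n(t)}=n-\sum_l\frac{2t^2}{j_{n,l}^2-t^2}\le n . \tag{3}$$

The interface conditions give $z_n(a+)\ge(n-0.27)/g\ge n$. We compare (2) with its solution $k\rho J_n'(k\rho)/J_n(k\rho)$, and with the $k=0$ solution that is infinite at $a$. This gives $\psi_n>0$ and

$$n-\frac{0.54\,k^2\rho^2}{n+1}\le z_n(\rho)\le n\coth\!\big(n\log(\rho/a)\big),\qquad n\ge1,\quad a<\rho\le 1/k . \tag{4}$$

For the radial wave, $(\rho\psi')'=-k^2\rho\psi$ in the water. On $[a,b]$ the function $\rho\psi'$ is positive and increases to $1$. Thus $|\psi|\le\log(b/\rho)$ and $\rho\psi'\ge1-k^2b^2/4$ there. With $t=ka/h$ we have $|\psi(a)|/a\psi'(a+)=gJ_0(t)/tJ_1(t)$, and (3) with $n=1$ gives

$$\Big(1-\frac{k^2b^2}{4}\Big)(\tau-0.27g)\le\log\frac ba\le\tau,\qquad \tau=\frac{2gh^2}{(ka)^2}. \tag{5}$$

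Beyond $b$, and as long as $\psi>0$, the same equation gives

$$\psi\le\log\frac\rho b,\qquad \rho\psi'\ge1-\frac{k^2}{2}\Big[\rho^2\log\frac\rho b-\frac{\rho^2-b^2}2\Big]. \tag{6}$$

Put $\ell=\log(\rho/b)$ and $z_0=1/\ell-\zeta$. Then (2) becomes $d(\ell^2\zeta)/d\ell=\ell^2(k^2\rho^2+\zeta^2)$. Dropping $\zeta^2$ and integrating,

$$z_0\le\frac1\ell-k^2b^2F'(\ell)\le\frac1\ell,\qquad F(\ell)=\frac{(\ell-1)e^{2\ell}+1}{4\ell}. \tag{7}$$

As in [2], let $A_iH_0^{(1)}(k|x-x_i|)$ be the pulsating wave of cylinder $i$ when the source emits $H_0^{(1)}(k|x-y|)$. The radial part of $G$ about $x_i$ is $G(x_i,y)\psi/\psi(0)$. The Wronskian at $b$ shows that the coefficient of $Y_0(k\rho)$ in $\psi$ is $\frac\pi2J_0(kb)$. Therefore

$$A_i=\frac{2\pi J_0(kb)}{|\psi(0)|}\,G(x_i,y). \tag{8}$$

We call $k$ *admissible* if $ka\le h$ and $kb\le1/12$. For such $k$, the amplitude $A_i$ has the phase of the pressure on the axis.

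We begin with the inhibition of transmission.

**Theorem 1.** *Define $k_-$ by $b(k_-)=s/2$. Let $k_+$ be any admissible frequency at which $6b\le s$ and*

$$k_+^2\Big[R^2\log\frac Rb-\frac{R^2-b^2}{2}\Big]\le2 . \tag{9}$$

*For each $k\in(k_-,k_+)$ there are $C,\gamma>0$, independent of $X$ and $L$, with the following properties.*

*(a) For every infinite array, $(k_-,k_+)$ is a gap, and $|G(x,y)|\le Ce^{-\gamma|x-y|}$ for $|x-y|\ge a$.*

*(b) For every open sample, $|G(x,y)|\le Ce^{-\gamma\min(|x-y|,\,L-|y|)}$ when $|x|,|y|\le L-a$ and $|x-y|\ge a$. The power radiated by a source at the centre is at most $CLe^{-2\gamma L}$.*

*Proof.* We split the functions into a space on which $Q_k$ is positive and one on which it is negative.

Work first at $k=k_+$. By (6) and (9), $\psi>0$ and $\psi'\ge0$ on $(b,R]$. Let $\mathcal V_+$ consist of the $H^1$ functions whose mean over every circle $|x-x_i|=b$ is zero. For $u\in \mathcal V_+$, let $u_n(\rho)$ be its Fourier coefficients about $x_i$.

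We use Picone's inequality. If $f>0$ solves a radial equation, the energy of $v$ on an interval is at least the increment of $\rho\sigma(f'/f)|v|^2$ across it. For $n\ne0$ apply this with $f=\psi_{|n|}$. For $n=0$ apply it on $(b,\rho)$ with $f=\psi$. The remaining interval $(0,b)$ contributes a nonnegative amount, since $u_0(b)=0$ and $k^2$ is its lowest Dirichlet eigenvalue. Thus, for $b<\rho\le\min(s/2,1/k)$,

$$Q_k\big(u;B(x_i,\rho)\big)\ge2\pi\sum_n z_{|n|}(\rho)\,|u_n(\rho)|^2 . \tag{10}$$

At $\rho=3b$, (7) gives $z_0\le1/\log3<0.92$, and (4) gives $z_n>0.98$ for $n\ge1$. So the right side is at least $z_0(3b)\int|u(3b,\theta)|^2d\theta$.

The rest of the Voronoi cell of $x_i$ consists of radial segments $3b<\rho<R(\theta)\le R$. Discard the angular derivative and apply Picone's inequality with $f=\psi$ on each segment. Since $z_0(R(\theta))\ge0$, the segment contributes at least $-z_0(3b)|u(3b,\theta)|^2$. Summing over the cells,

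$$Q_{k_+}(u)\ge0\quad\text{on }\mathcal V_+ . \tag{11}$$

In an open sample the same proof applies to the cells intersected with $B_L$.

Next let $\varphi$ be the lowest Dirichlet eigenfunction of $B(0,s/2)$ with a cylinder at its centre. Its eigenvalue is $k_-^2$. Let $\mathcal V_-$ consist of the square-summable combinations of the translates $\varphi(x-x_i)$, which have disjoint supports. Since $\varphi$ does not vanish on the circle of radius $b(k_+)$, every $u\in H^1$ splits uniquely as $u_++u_-$ with $u_\pm\in\mathcal V_\pm$.

For $k_-<k<k_+$ we test with $u_+-u_-$, as in the method of T-coercivity [11]. The cross terms cancel in the real part, so

$$\operatorname{Re}Q_k(u,u_+-u_-)=Q_k(u_+)-Q_k(u_-)\ge c\,\|u\|_1\|u_+-u_-\|_1,\qquad c=\min_\pm\frac{|k^2-k_\pm^2|}{k^2+k_\pm^2}. \tag{12}$$

This proves that $(k_-,k_+)$ is a gap.

For an open sample, the radiation condition adds to the form a boundary term with Fourier multipliers $-tH_n^{(1)\prime}(t)/H_n^{(1)}(t)$, where $t=kL$. Their real parts are positive, because $|H_n^{(1)}|$ is decreasing (Nicholson's formula [10]). As $u_-$ vanishes on $\partial B_L$, (12) still holds. The form is complex symmetric, so it is invertible.

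Decay follows by the Combes–Thomas method [12]. Let $f$ be bounded and $\gamma$-Lipschitz, and constant on $\partial B_L$ in the open case. Since $\sigma\le m$, replacing $(u,v)$ by $(e^{-f}u,e^fv)$ changes the form by at most $(\gamma/k+\gamma^2/k^2)\|u\|_1\|v\|_1$. For $\gamma=ck/3$ the bound (12) survives with $c/2$ in place of $c$.

Take $f=\gamma\min(|x-y|,M)$, with $M\to\infty$ in (a) and $M=L-|y|$ in (b). This gives the stated bounds in local $L^2$ norms. Local boundedness of solutions [13], used in each variable, makes them pointwise. The radiated power is the flux through the annulus $L-3a<|x|<L-a$, which Caccioppoli's inequality bounds by $CLe^{-2\gamma L}$. ∎

We write $(K_-,K_+)$ for the whole gap of an infinite array that contains $(k_-,k_+)$. The Combes–Thomas argument also shows that $G$ decays exponentially throughout this gap, locally uniformly in $k$.

We turn to the phases. Put $r=13b/4$. A solution in the disc of radius $3r$ about a cylinder, with no source or other cylinder in that disc, satisfies

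$$u(r,\theta)=\int_0^{2\pi}P(\theta-\theta')\,u(3r,\theta')\,d\theta',\qquad 2\pi P(\theta)=c_0+2\sum_{n\ge1}c_n\cos n\theta, \tag{13}$$

where $c_n=\psi_n(r)/\psi_n(3r)$.

**Lemma 1.** *For admissible $k$, $2\pi P(\theta)>0.001$ for all $\theta$.*

*Proof.* Put $\lambda=(3kr)^2\le0.661$. Since $\lambda\log9.75<2$, (6) shows that $\psi$ is positive and increasing on $(b,3r]$. Integrate (7) from $r$ to $3r$, using $F(\log9.75)-F(\log3.25)>12.82$ and $k^2b^2=\lambda/9.75^2$. This gives

$$c_0\ge\frac{\log3.25}{\log9.75}\,e^{0.1348\lambda}\ge0.5175+0.0697\lambda .$$

For $n\ge1$, integrating (4) gives

$$1-(a/r)^{2n}\le3^nc_n\le e^{0.24\lambda/(n+1)} .$$

Write $c_n=3^{-n}+e_n$. Because $a/r\le4/13$,

$$-(0.032)^n\le e_n\le\frac{3^{-n}\lambda}{4(n+1)} .$$

Let $t=1+\cos\theta\ge0$, so that $\cos2\theta\ge1-4t$. Then

$$1+2\sum_{n\ge1}3^{-n}\cos n\theta=\frac8{16-6t}\ge\frac12+\frac{3t}{16},$$

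$$2e_1\cos\theta\ge-\frac\lambda{12}-0.064\,t,\qquad 2e_2\cos2\theta\ge-0.0021-\frac{2\lambda}{27}\,t,\qquad 2\sum_{n\ge3}|e_n|\le\frac\lambda{144}+0.0001 .$$

The terms in $t$ have a nonnegative sum. Hence

$$2\pi P\ge c_0-0.5022-0.0903\lambda\ge0.0153-0.0206\lambda>0.001 .\qquad∎$$

Suppose from now on that $13b\le s$, that is, $4r\le s$. Let $\Omega=\{x:\operatorname{dist}(x,X)\ge r\}$. The circles of radius $3r$ lie in $\Omega$. For a function $w$ on $\Omega$, the right side of (13) therefore defines a function $Pw$ on $\partial\Omega$.

Call $w$ a *supersolution* if it is real, bounded and continuous on $\Omega$, with $-\Delta w\ge k^2w$ in the interior and $w\ge Pw$ on $\partial\Omega$. Call a supersolution $W$ a *barrier* if $\inf W>0$ and $\inf_{\partial\Omega}(W-PW)>0$. The next lemma adapts the classical barrier argument [14] to this nonlocal boundary condition.

**Lemma 2.** *If $k$ is admissible and an infinite array has a barrier, then every supersolution is nonnegative.*

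*Proof.* A bounded superharmonic function on $\Omega$ is bounded below by its infimum on $\partial\Omega$. To see this, add $\varepsilon\log(|x-x_1|/r)$ and let $\varepsilon\to0$.

Suppose that $t=\sup(-w/W)>0$. Then $v=w+tW$ is nonnegative and has infimum zero. It is superharmonic, since $-\Delta v\ge k^2v\ge0$. On $\partial\Omega$, Lemma 1 gives

$$v\ge Pv+t(W-PW)\ge t\inf_{\partial\Omega}(W-PW)>0 .$$

So $\inf_\Omega v>0$, a contradiction. ∎

**Theorem 2.** *Assume the hypotheses of Theorem 1.*

*(a) For an infinite array, let $I\subset(K_-,K_+)$ be an interval of admissible frequencies with $13b\le s$, and suppose that $I$ contains a frequency below $k_+$. For every $k\in I$ and every source with $\operatorname{dist}(y,X)\ge13b/4$,*

$$A_i<0\quad\text{for all } i .$$

*If $\operatorname{dist}(y,X)\ge13b/2$, then also $|A_i|\ge c\,e^{-\gamma'|x_i-y|}$, with $c,\gamma'>0$ independent of $X$.*

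*(b) Let $k<k_+$ be admissible with $13b\le s$. There are $\vartheta,\gamma'',C>0$ such that, in every open sample, the phase of $A_i$ is within $Ce^{-\gamma''L}$ of $\pi$ whenever $|x_i|,|y|\le\vartheta L$ and $\operatorname{dist}(y,X)\ge13b/2$.*

*Proof.* By (8) and reciprocity, part (a) asserts that $u_i=-G(\cdot,x_i)$ is positive on $\Omega$. This function is real and bounded on $\Omega$, and $-\Delta u_i=k^2u_i$ there. By (13), $u_i=Pu_i$ on the circles about the other axes. About $x_i$ we must add the radial response to the source that vanishes at radius $3r$. On that circle,

$$u_i=Pu_i+\delta_k,\qquad \delta_k=-\frac{\psi(0)\psi(r)}{2\pi}\int_r^{3r}\frac{d\rho}{\rho\,\psi(\rho)^2}>0 . \tag{14}$$

Thus $u_i$ is a supersolution, and we need a barrier.

For $k<k_+$, let $\psi^+$ be the radial wave at $k_+$ and take

$$W(x)=\psi^+(\operatorname{dist}(x,X)).$$

It is bounded, and $W\ge\psi^+(r)>0$. It solves $-\Delta W=k_+^2W$ in each Voronoi cell and has nonnegative outward derivative on the cell boundary. Hence $-\Delta W\ge k^2W$ in the sense of distributions.

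On the circles of radius $3r$ we have $W\le\psi^+(\rho_*)$, where $\rho_*=\min(3r,R)>r$. By (2), $z_0$ is smaller at $k_+$ than at $k$ on $(b,\rho_*]$. Therefore

$$c_0\le\frac{\psi(r)}{\psi(\rho_*)}<\frac{\psi^+(r)}{\psi^+(\rho_*)} .$$

Since $P$ is positive with integral $c_0$, it follows that $W-PW\ge\psi^+(r)-c_0\psi^+(\rho_*)>0$. So $W$ is a barrier.

To pass beyond $k_+$, consider $w_k=\sum_iu_i$. The sum converges by the exponential decay, and $w_k=Pw_k+\delta_k$ on $\partial\Omega$. If $w_k\ge0$ on $\Omega$, then it is superharmonic and at least $\delta_k$ on $\partial\Omega$. It is then at least $\delta_k$ on $\Omega$, and is itself a barrier. Thus $\inf_\Omega w_k$ is either negative or at least $\delta_k$.

This infimum is continuous on $I$. Indeed, $w_k$ is continuous in $k$ uniformly on $\{\operatorname{dist}(x,X)\ge2a\}$ by the resolvent identity and the decay, its gradient is bounded there, and $r$ is continuous in $k$. The infimum is nonnegative below $k_+$ by Lemma 2, so it is nonnegative on all of $I$. A barrier therefore exists for every $k\in I$, and $u_i\ge0$.

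Now $u_i$ is superharmonic and, by (14), not identically zero. It is therefore positive inside $\Omega$, and positive on $\partial\Omega$ by Lemma 1.

For the lower bound, comparison with a harmonic function gives $u_i\ge\delta_k\log(3r/\rho)/\log3$ on the annulus $r<\rho<3r$ about $x_i$. If $\operatorname{dist}(x,X)\ge2r$ and $|x-x'|\le r/4$, the mean value inequality on discs of radius $3r/4$ gives

$$\inf_{B(x,r/4)}u_i\ge\tfrac19\inf_{B(x',r/4)}u_i .$$

The open discs $B(x_j,2r)$ are disjoint. Following the segment from $x_i$ to $y$ and going round these discs, we join $\partial B(x_i,2r)$ to $y$ by a path of length at most $\frac\pi2|x_i-y|$. Iterating along the path proves the bound, with $\gamma'=2\pi\log 9/r$.

For (b), let $|x_i|\le L/2$ with $L$ large. The function $W$ has the same properties in the sample. By Theorem 1(b), $|u_i|\le\varepsilon W$ on the part of $\Omega$ in the collar $L-2s\le|x|\le L-s$, with $\varepsilon=Ce^{-\gamma L/2}$. The proof of Lemma 2 applies on $\Omega\cap \overline{B}_{L-s}$ to any supersolution that is nonnegative on this collar, since the boundary condition is needed only in $B_{L-2s}$.

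Apply it to $\varepsilon W+\operatorname{Re}u_i$ and to $\varepsilon W\pm\operatorname{Im}u_i$. Together with the path argument, this gives

$$|\operatorname{Im}u_i(y)|\le C\varepsilon,\qquad \operatorname{Re}u_i(y)\ge c\,e^{-\gamma'|x_i-y|}-C\varepsilon .$$

Take $\vartheta=\min(1/2,\gamma/8\gamma')$ and $\gamma''=\gamma/4$. Small $L$ is covered by enlarging $C$. ∎

The hypotheses are met by real air and water. Take $g=0.00129$ and $h=0.23$. By (5), every $k$ with $0.0076\le ka\le0.08$ is admissible. Table 1 lists what (5) and (9) then guarantee.

**Table 1.** Guaranteed ranges of $ka$. Locking holds from the value shown up to the true upper edge $K_+a$, or up to $0.08$ if that comes first.

| Arrangement | Gap contains | Locked from |
|---|---|---|
| Square lattice of [2]: $s=56.05a$, $R=39.64a$ | 0.0065 – 0.021 | 0.0097 |
| Any array with $s=51a$, $R=84a$ | 0.0065 – 0.0102 | 0.0100 |
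| Any array with $s=28a$, $R=56a$ | 0.0072 – 0.0147 | 0.0134 |

The first two rows cover $ka=0.01$, the frequency at which the phase order is displayed in [2]. The second row allows vacancies. The third allows every cylinder of the lattice to be moved arbitrarily by up to $14a$, about a quarter of the spacing.

We next ask whether the gaps of ordered and disordered arrays coincide. Fix an infinite array $X$. Its lower density $\nu>0$ is the limit, as $D\to\infty$, of the least number of axes in a square of side $D$, divided by $D^2$. By the *dilute limit* we mean $a\to0$ with $h$ and $\mu=gh^2/(\pi a^2)$ fixed. This keeps the compressibility of the air comparable to that of the water it is mixed with. Put $\Lambda=\log(s/a)$.

**Theorem 3.** *In the dilute limit the gap exists, and*

$$K_-^2\Lambda\to2\pi\mu,\qquad K_+^2\Lambda\to2\pi(\mu+\nu).$$

*The conclusion of Theorem 2(a) holds on $[k_*,K_+)$, where $b(k_*)=s/13$, and $k_*/K_-\to1$.*

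Thus any two arrays of the same lower density have asymptotically the same gap. With area fraction $\beta=\pi a^2\nu$, the ratio $K_+^2/K_-^2$ tends to $1+\beta/(gh^2)$, the value suggested by Foldy's effective medium [15]. The logarithmic scaling is that of the crushed-ice problem [16].

*Proof.* Write $k^2=2\pi\xi/\Lambda$. For fixed $\xi$, (5) gives $\log(b/a)=\mu\Lambda/\xi+O(1)$ whenever $b\le s$. Hence $b>s$ eventually if $\xi<\mu$, while for $\xi>\mu$

$$k^2\log(s/b)\to2\pi(\xi-\mu). \tag{15}$$

By monotonicity, any frequency with fixed $b\le s$ has $\xi\to\mu$. This applies to $k_-$ and $k_*$. It also applies to the choice $b(k_+)=s/14$, which satisfies the hypotheses of Theorem 1 because $k_+\to0$.

*Lower bound on $K_+$.* Fix $\xi$ and $\nu'$ with $0<\xi-\mu<\nu'<\nu$, and fix a small $\rho_1<s/2$. Let $\bar v_i$ denote the mean of $v$ over $B(x_i,\rho_1)$. We claim that

$$\int|v|^2\le\frac1{\nu'}\sum_i|\bar v_i|^2+C\int|\nabla v|^2 . \tag{16}$$

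Choose $\nu''\in(\nu',\nu)$, and tile the plane by squares $S$ so large that each holds at least $\nu''|S|$ axes. For $x_i\in S$, Poincaré's inequality on the doubled square $S^*$ gives

$$\int_S|v|^2\le\frac{\nu''}{\nu'}|S|\,|\bar v_i|^2+C\int_{S^*}|\nabla v|^2 .$$

Averaging over these $i$ and summing over $S$ proves (16).

Let $u$ have zero mean on every circle of radius $b(k)$. Let $v$ be $u$ with its harmonic extension substituted in each disc $B(x_i,\rho_1)$. By (4), $z_n(\rho_1)\ge n/2$ for $n\ge1$. By (6), $z_0(\rho_1)\ge1/\log(\rho_1/b)-k^2\rho_1^2/2$. Combining (10), (15) and (16),

$$Q_k(u)\ge\Big(\frac12-Ck^2\Big)\int|\nabla v|^2+k^2\Big(\frac1{\xi-\mu}-\pi\rho_1^2-\frac1{\nu'}-o(1)\Big)\sum_i|\bar v_i|^2 .$$

This is nonnegative if $\rho_1$, and then $a$, are small enough. So (11) holds at this $k$, and (12) shows that $K_+\ge k$.

*Upper bound on $K_+$.* Fix $\xi>\mu$, and suppose that $k<K_+$ along a sequence $a\to0$. Theorem 2 applies on $[k_*,k]$, so $w_k$ is a positive solution of $-\Delta w=k^2w$ in $\Omega$. Picone's inequality then gives $k^2\int v^2\le\int|\nabla v|^2$ for every compactly supported Lipschitz $v$ that vanishes outside $\Omega$.

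Take

$$v=\min\Big\{1,\frac{\log_+(\operatorname{dist}(x,X)/r)}{\log(s/2r)}\Big\},$$

cut off within unit distance of the boundary of a large square. Let the squares grow, choosing them so that their densities tend to $\nu$. Dividing by the area gives $k^2(1-o(1))\le2\pi\nu/\log(s/2r)$, where the $o(1)$ term tends to zero with $a$. By (15), $\xi\le\mu+\nu$.

*The lower edge.* We know that $K_-\le k_-$. At $k=k_-$, let $\varphi=\psi$ on $B(x_1,s/2)$ and $\varphi=0$ elsewhere. Then $|Q_k(\varphi,v)|=2\pi|\langle v\rangle|$, where $\langle v\rangle$ is the mean of $v$ over the boundary circle. Since $\sigma,m\ge1$, the logarithmic kernel of $(-\Delta+k^2)^{-1}$ gives $|\langle v\rangle|^2\le C\log(1/k)\|v\|_1^2$.

If there were no spectrum within $\varepsilon k^2$ of $k^2$, the spectral theorem would give $\|\varphi\|_1^2\le C_\varepsilon\log(1/k)=O(\log\Lambda)$. But $\rho\psi'\to1$ uniformly on $[a,b]$, so $\|\varphi\|_1^2\ge\Lambda$. Hence such spectrum exists for every $\varepsilon$ once $a$ is small. It cannot lie above $k_-^2$, by the lower bound on $K_+$. Thus $K_-/k_-\to1$, and Theorem 2 gives the last assertion. ∎

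In [2] the collective behaviour is associated with the gap as a whole. That identification is not exact, and a threshold like the one in Theorem 2 is necessary.

**Theorem 4.** *(a) Let $X$ be a lattice with one cylinder per cell that satisfies the hypotheses of Theorem 1. For almost every source position $y$ in the water, the pressures $G(x_i,y)$ take both signs for all $k$ sufficiently close above $K_-$.*

*(b) Let $X$ be the square lattice of spacing $d$. Take the dilute limit with $k$ tuned so that $d/b$ is fixed and $2<d/b<2\pi$. Eventually $k$ lies in the gap, and for some source on a line midway between two rows, some $A_i$ is positive.*

Theorem 2 covers all sources at distance at least $s/4$ from the axes. For that statement, part (b) shows that $13$ cannot be replaced by any number below $2\pi$.

*Proof.* (a) At each Bloch vector $\alpha$, the space $\mathcal V_-$ has dimension one and $\mathcal V_+$ has codimension one. So the first two eigenvalues satisfy $\lambda_1(\alpha)\le k_-^2$ and $\lambda_2(\alpha)\ge k_+^2$. Hence $K_-^2=\max\lambda_1=\lambda_1(\alpha_*)>0$, with a simple eigenfunction $\Phi$.

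We have $\Phi(x_1)\ne0$. Otherwise the radial part of $\Phi$ about $x_1$ would vanish, and $\Phi$ would belong to $\mathcal V_+$, contrary to (11). Being analytic and not identically zero in the water, $\Phi$ is nonzero at almost every $y$ there.

For such $y$, the Bloch sum $\sum_iG(y,x_i)e^{i\alpha_*\cdot x_i}$ has a pole at $k=K_-$, with residue proportional to $\Phi(y)\overline{\Phi(x_1)}$. The plain sum $\sum_iG(y,x_i)$ stays bounded, because at $\alpha=0$ the only eigenvalue below $k_+^2$ is zero. If all terms had one sign, the first sum could not exceed the second in modulus.

(b) Set $d=1$ and use coordinates $(t_1,t_2)$. As in Theorem 3, $k\to0$, and $k$ lies in the gap since $1/14<b<1/2$. Let $U$ be the field of sources of unit density on the lines $t_2=3/2+3l$, $l\in\mathbb Z$. It has periods $1$ and $3$. By (8), it suffices to show that $U>0$ on the axes of the row $t_2=0$.

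Fix $\rho_1\in(b,1/2)$ and eliminate the discs of radius $\rho_1$. Each disc is replaced in the form by the term $2\pi\sum_n z_{|n|}(\rho_1)|U_n|^2$. By (4), $z_n(\rho_1)-n\to0$ uniformly in $n\ge1$. By (6) and (7), $z_0(\rho_1)\to1/\log(\rho_1/b)$. The forms on the perforated period cell therefore converge in norm to a coercive form, and the solutions converge in $H^1$.

The limit extends into each disc of row $j$ as $(q_j/2\pi)\log(\rho/b)$ plus a harmonic function that vanishes on the axis. Because $\psi(\rho_1)>0>\psi(0)$, the true axis pressure eventually has the sign of $-q_j$ when $q_j\neq0$. Symmetry and flux balance give $q_{-1}=q_1$ and $q_0+2q_1=1$.

A row of unit charges has potential $\frac1{2\pi}\log|2\sin\pi(t_1+it_2)|$. Hence the limit is

$$\bar U(t_2)+\sum_j\frac{q_j}{2\pi}\log\big|1-e^{2\pi it_1-2\pi|t_2-j|}\big| ,$$

where the row average $\bar U$ is piecewise linear and $\bar U(1)-\bar U(0)=q_0/2$. With $\epsilon_n=-\log(1-e^{-2\pi n})$, the condition on the axes of row $j$ reads

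$$2\pi\bar U(j)+q_j\log(2\pi b)-\sum_{l\ne j}\epsilon_{|l-j|}\,q_l=0 .$$

Subtracting the conditions for $j=1$ and $j=0$,

$$\pi q_0+\eta\,(q_1-q_0)=0,\qquad \eta=\log(2\pi b)+\big(\epsilon_1+\epsilon_2-2\epsilon_3+\epsilon_4+\epsilon_5-2\epsilon_6+\cdots\big).$$

The bracket lies between $0$ and $0.002$, so $0<\eta<2\pi/3$. Therefore $q_0=-\eta/(2\pi-3\eta)<0$, as required. ∎

The length $d/2\pi$ is familiar from the homogenized description of a wire cage [17]. Here it acquires a direct meaning. Once $b$ exceeds it, the first row over-screens the source, and the second row pulsates with the opposite phase.

We have shown that, for arrays with a minimum spacing and no large holes, the trapping reported in [2] is a true band gap that needs no periodicity. The phase order is exact and comes from a maximum principle. It begins strictly inside the gap for lattices and continues to the upper edge. These results concern frequencies at which there are no modes, so they do not assert Anderson localization. Completely random samples contain close pairs and large holes, and are covered only when they meet the stated bounds on $s$ and $R$. The best constant in Theorem 2 lies between $2\pi$ and $13$, and its value remains open.

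[1] M. Minnaert, Phil. Mag. **16**, 235 (1933).

[2] Z. Ye and E. Hoskinson, arXiv:cond-mat/0005183 (2000).

[3] E. Hoskinson and Z. Ye, Phys. Rev. Lett. **83**, 2734 (1999).

[4] M. Kafesaki, R. S. Penciu and E. N. Economou, Phys. Rev. Lett. **84**, 6050 (2000).

[5] H. Ammari, B. Fitzpatrick, H. Lee, S. Yu and H. Zhang, J. Differential Equations **263**, 5610 (2017).

[6] H. Ammari, B. Miao and J. Qiu, arXiv:2605.30951 (2026).

[7] H. Ammari and C. Thalhammer, arXiv:2611.16978 (2026).

[8] M. Capoferri and M. Täufer, arXiv:2512.02568 (2025).

[9] H. Ammari, X. Fu, W. Jing, J. Qiu and A. Uhlmann, arXiv:2611.03286 (2026).

[10] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), Chs. 13 and 15.

[11] A.-S. Bonnet-Ben Dhia, P. Ciarlet Jr. and C. M. Zwölf, J. Comput. Appl. Math. **234**, 1912 (2010).

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

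[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983), Theorem 8.17.

[14] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, 1967).

[15] L. L. Foldy, Phys. Rev. **67**, 107 (1945).

[16] J. Rauch and M. Taylor, J. Funct. Anal. **18**, 27 (1975).

[17] S. J. Chapman, D. P. Hewett and L. N. Trefethen, SIAM Rev. **57**, 398 (2015); D. P. Hewett and I. J. Hewitt, Proc. R. Soc. A **472**, 20160062 (2016).
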